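\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\mono}{\mathrm{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\ssE}{\mathscr{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title[Nonexistence of Greek Letter Elements]{Gross--Hopkins Duality and the Nonexistence of Greek Letter Elements}
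\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Gross--Hopkins duality for higher real $K$--theory spectra to show that Greek letter elements fail to exist at arbitrarily large heights. At the prime $2$ and every height $n$, we find a residue class of stems modulo $2^{n+2}$ in which no Greek letter element of height $n$ is realized by a finite complex of type $n$, whatever its denominators. In a second residue class, we prove an analogue of Rokhlin's theorem. At an odd prime $p$ and height $n=p-1$, we show that $\alpha^{(n)}_t$ supports an Adams--Novikov differential for $p$ explicit residue classes of $t$ modulo $p^2$. This extends a theorem of Shimomura for $n=2$ and $p=3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The basic examples of $v_n$--periodic families in the stable stems are the Greek letter elements. Their algebraic versions are available at every prime $p$ and height $n$. Miller, Ravenel and Wilson \cite{MRW} construct them from the comodules
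\[
N^n=BP_*/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty)\ \subseteq\ M^n=v_n^{-1}N^n
\]
by means of an iterated connecting homomorphism $\partial\colon\Ext^0(N^n)\to\Ext^n(BP_*)$, whose target is the $n$--line of the Adams--Novikov spectral sequence (ANSS). The simplest ones are
\[
\alpha^{(n)}_t=\partial(x_t),\qquad x_t=\frac{v_n^t}{p\,v_1\cdots v_{n-1}},\qquad t\geq1,
\]
which are called $\alpha_t,\beta_t,\gamma_t,\delta_t$ for $n=1,2,3,4$. It is an old problem to decide which of these classes come from homotopy.

When $p$ is large compared to $n$, the known answers are positive. The whole family $\alpha^{(n)}_t$ is realized once the Smith--Toda complex $V(n)$ exists; see \cite{ravgreen} for $n\leq3$ and \cite{Ang} for $n=4$. For existence in the $E(n)$--local sphere, see \cite{KSS}. At small primes, higher real $K$--theories obstruct the existence of such complexes, as in the work of Nave \cite{Nave} and Carrick--Hill \cite{CH}. This does not settle the problem, since a Greek letter element may be realized on some other complex. For example, at $p=3$ there is no $V(2)$, but two thirds of the $\beta_t$ exist. The nonexistence results for the elements themselves that we know of are confined to heights $n\leq3$. The purpose of this paper is to prove such results at unbounded heights.

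To state them, recall that the $BP$--homology of the monochromatic sphere $M_nS$ is $\Sigma^{-n}M^n$. So there is a Hurewicz map
\[
e_n\colon\pi_dM_nS\longrightarrow\Ext^{0,d+n}(M^n),
\]
which for $n=1$ is a form of the complex $e$--invariant. We call a class \emph{spherical} if it lies in the image of $e_n$. A composite $S^d\to V\to S^0$ with $V$ finite of type $n$ determines an element of $\pi_dM_nS$. Hence a fraction that is not spherical cannot be realized by the Greek letter construction on any complex of type $n$. Our first result is proved in Section~\ref{sec:two}.

\begin{thm}\label{main:two}
Let $p=2$ and $n\geq1$, and let $x\in\Ext^{0,d+n}(M^n)$ be spherical.
\begin{enumerate}
\item If $0\leq k\leq n$ and $d\equiv-n-2 \pmod{2^{k+2}}$, then $x$ is annihilated by $2,v_1,\dots,v_k$. In particular, $x=0$ if $d\equiv-n-2\pmod{2^{n+2}}$.
\item If $d\equiv-n-4\pmod{2^{n+2}}$, then $x$ is divisible by $2$ in $\Ext^{0}(M^n)$.
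\end{enumerate}
\end{thm}

\begin{cor}\label{cor:two}
Let $p=2$, $n\geq1$ and $d\equiv-n-2\pmod{2^{n+2}}$. Every element in the kernel of $\pi_dS\to\pi_dL_{n-1}S$ has Adams--Novikov filtration greater than $n$. If
\[
t\equiv n+2+(n+1)2^n\pmod{2^{n+1}},
\]
then $x_t$ is not spherical, and $\alpha^{(n)}_t$ detects no element that vanishes in $L_{n-1}S$.
\end{cor}

At height one these statements are classical \cite{Adams}. The complex $e$--invariant vanishes $2$--locally in stems $8i+5$, so that $\alpha_{4i+3}$ does not exist. It is divisible by $2$ in stems $8i+3$, which for $i=0$ is a form of Rokhlin's theorem. At the next three heights, the corollary concerns $\beta_{8i}$, $\gamma_{16i+5}$ and $\delta_{32i+22}$.

At odd primes we work at height $n=p-1$, where we obtain differentials in the ANSS of the sphere itself. We also treat the divided elements
\[
\alpha^{(n)}_{t,j}=\partial(x_{t,j}),\qquad
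x_{t,j}=\frac{v_n^{p^jt}}{p\,v_1^{p^j}\cdots v_{n-1}^{p^j}},\qquad j\geq0.
\]
Thus $x_{t,0}=x_t$, and $\alpha^{(2)}_{t,j}=\beta_{p^jt/p^j}$. The next theorem is proved in Section~\ref{sec:odd}.

\begin{thm}\label{main:odd}
Let $p\geq3$, $n=p-1$ and $t\geq1$. In the ANSS of the sphere:
\begin{enumerate}
\item If $t\equiv-2\pmod p$ and $t\not\equiv\binom p2-2\pmod{p^2}$, then $d_{2p-1}(\alpha^{(n)}_t)\neq0$.
\item If $t\equiv\binom{p-1}2-2\pmod{p^2}$, then $d_r(\alpha^{(n)}_t)\neq0$ for some $r\leq2n^2+1$.
\item If $j\geq1$ and $t\equiv-1$ or $-2\pmod p$, then $d_{2p-1}(\alpha^{(n)}_{t,j})\neq0$, unless $p=3$, $j=1$ and $t\equiv-1\pmod3$.
\end{enumerate}
\end{thm}

For $p=3$, parts (1) and (2) say that $\beta_t$ does not survive for $t\equiv4,7,8\pmod 9$. This is a theorem of Shimomura \cite{Shi}, who deduced it from a computation of $\pi_*L_2V(1)$. It is optimal, since all the other $\beta_t$ survive by Behrens--Pemmaraju \cite{BP} and Belmont--Shimomura \cite{BS}. At the same prime, part (3) contains the differentials of Toda and Ravenel on $\beta_{3^j/3^j}$ (see \cite{Rav78}), and the excluded case contains the permanent cycle $\beta_{6/3}$. For $p=5$, we find that $\delta_t$ does not survive for $t\equiv3,4,13,18,23\pmod{25}$. The closest earlier result at that prime is Ravenel's differential on $\gamma_3$ \cite[Chapter~7]{ravgreen}.

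The idea of the proofs is as follows. A spherical class gives a homotopy fixed point of $M_nE_n$ for every finite subgroup $H$ of the Morava stabilizer group. By Pontryagin duality, this is a condition on the transfer for the Gross--Hopkins dual $I_nE_n$, and a fraction with minimal denominators is detected by pairing it with a unit of $(E_n)_*$. Barthel, Beaudry and Stojanoska \cite{BBS} proved that $I_nE_n^{hC_p}\simeq\Sigma^{n^2}E_n^{hC_p}$ for $n=p-1$. Heard, Li and Shi \cite{HLS} proved that $I_nE_n^{hC_2}\simeq\Sigma^{n+4}E_n^{hC_2}$ for $p=2$. Modulo the periodicity, the stems in Theorem~\ref{main:two}(2) and Theorem~\ref{main:odd}(2) are the negatives of these shifts. Detection in the cohomology of $C_p$ goes back to Ravenel \cite{Rav78}. The elements in Theorem~\ref{main:odd}(2) restrict to zero there, and to see them we adjoin an Adams operation.

These results fall short of a solution of the existence problem in three ways. They give necessary conditions only. At odd primes, they say nothing about heights other than $p-1$. Finally, for $p=2$ and $n\geq2$, we do not exclude that an element $\alpha_t^{(n)}$ as in Corollary~\ref{cor:two} survives in the ANSS and detects a class which is already nonzero in $L_{n-1}S$.

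\subsection*{Notation and conventions}

All spectra are $p$--local, $S$ is the sphere, and $v_0=p$. For a $BP_*BP$--comodule $A$, we abbreviate $\Ext^{*}_{BP_*BP}(BP_*,A)$ to $\Ext^{*}(A)$. An element of internal degree $2w$ has \emph{weight} $w$. The weight of $x_t$ is
\begin{equation}\label{eqn:weight}
w(t)=t(p^n-1)-\sum_{i=1}^{n-1}(p^i-1),
\end{equation}
and that of $x_{t,j}$ is $p^jw(t)$. If $x\in\Ext^0(N^n)$ has weight $w$, then $\partial(x)$ lies in stem $2w-n$.

We write $\E=E_n$ for the Morava $E$--theory of the Honda formal group law over $\F_{p^n}$, and $\G$ for the extended Morava stabilizer group. The ring $\E_0$ is an algebra over $\W=W(\F_{p^n})$ with maximal ideal $\m$. We put
\[
Q_*=\E_*\otimes_{BP_*}M^n=\E_*/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty).
\]
The spectrum $\mono\E=M_n\E\simeq\E\wedge M_nS$ has $\pi_d\mono\E=Q_{d+n}$. Its Brown--Comenetz dual is the Gross--Hopkins dual $\I\E$, so there is a pairing
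\[
\langle-,-\rangle\colon\pi_d\mono\E\times\pi_{-d}\I\E\to\Q/\Z
\]
which identifies $\pi_{-d}\I\E$ with $\Hom(\pi_d\mono\E,\Q/\Z)$. Group actions are always meant in the Borel sense.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} relates spherical classes to the ANSS and to transfers for $\I\E$. Section~\ref{sec:two} applies this to $C_2$ at every height. In Section~\ref{sec:odd}, we detect Greek letter elements of height $p-1$ in Tate cohomology and compute the differentials on their images.

\section{Preliminaries on spherical classes}\label{sec:prelim}

We first recall how $e_n$ is related to the ANSS and to $\E$. We then describe, in terms of $\I\E$, the classes in $\pi_*\mono\E$ that lift to homotopy fixed points.

\subsection{The chromatic resolution}

The map $\partial$ is the composite of the connecting homomorphisms of the short exact sequences
\begin{equation}\label{eqn:chrom}
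0\to N^k\to M^k\to N^{k+1}\to0,\qquad0\leq k<n.
\end{equation}
By \cite{Rav87}, these are realized in $BP$--homology by cofiber sequences of spectra $N_k\to L_kN_k\to N_{k+1}$ with $N_0=S$. Here $\Sigma^{-n}N_n$ is the fiber of $S\to L_{n-1}S$, and $\Sigma^{-n}L_nN_n=M_nS$.

\begin{lem}\label{lem:gbt}
Suppose that $f\in\pi_dS$ vanishes in $\pi_dL_{n-1}S$. Then $f$ has Adams--Novikov filtration at least $n$. Modulo higher filtration, it is represented by $\partial(x)$ for some spherical class $x\in\Ext^{0,d+n}(N^n)\subseteq\Ext^{0,d+n}(M^n)$.
\end{lem}

\begin{proof}
Lift $f$ to $\pi_{d+n}N_n$ and let $x$ be the Hurewicz image of the lift. The map $N_n\to L_nN_n$ shows that $x$ is spherical. By $n$ applications of the geometric boundary theorem \cite[2.3.4]{ravgreen}, $f$ is represented by $\pm\partial(x)$.
\end{proof}

Morava's change of rings theorem \cite{Dev} gives an isomorphism
\begin{equation}\label{eqn:cor}
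\Ext^{0,*}(M^n)\xrightarrow{\ \cong\ }H^0(\G,Q_*),
\end{equation}
which we use to regard primitives of $M^n$ as elements of $Q_*$. Under this identification, $e_n$ is induced by the unit $M_nS\to\mono\E$. The unit is $\G$--equivariant for the trivial action on its source. So, for any subgroup $H\subseteq\G$, a spherical class lifts to $\pi_*(\mono\E)^{hH}$. If $H$ is normal, the lift coming from $M_nS$ is $\G$--invariant.

\subsection{Dualizing restriction and transfer}

For a finite group $H$ and an $H$--spectrum $X$, let $\res\colon X^{hH}\to X$ be the forgetful map, and let $\tr\colon X\to X_{hH}\to X^{hH}$ be the transfer.

\begin{lem}\label{lem:dual}
Let $H\subseteq\G$ be a finite subgroup with $\E^{tH}\simeq *$. Then $\pi_{-d}(\I\E)^{hH}$ is the Pontryagin dual of $\pi_d(\mono\E)^{hH}$. The duals of $\res$ and $\tr$ for $\mono\E$ are, respectively, $\tr$ and $\res$ for $\I\E$. In particular, if $x\in\pi_d\mono\E$ is spherical, then $\langle x,y\rangle=0$ for every $y\in\pi_{-d}\I\E$ with $\tr(y)=0$.
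\end{lem}

\begin{proof}
The spectrum $(\mono\E)^{tH}$ is a module over $\E^{tH}$, so the norm identifies $(\mono\E)_{hH}$ with $(\mono\E)^{hH}$. The Brown--Comenetz dual of $(\mono\E)_{hH}$ is $(\I\E)^{hH}$. Under the norm equivalence, $\res$ and $\tr$ are the homotopy orbits of the unit $\mono\E\to F(H_+,\mono\E)$ and of the counit $H_+\wedge\mono\E\to\mono\E$. These dualize to the counit and the unit for $\I\E$, whose homotopy fixed points are $\tr$ and $\res$. For the last claim, write $x=\res(X)$. Then $\langle x,y\rangle=\langle X,\tr(y)\rangle=0$.
\end{proof}

\section{The monochromatic layer at the prime $2$}\label{sec:two}

In this section $p=2$, the height $n\geq1$ is arbitrary, and $C_2\subseteq\G$ is the central subgroup generated by the formal inverse. Its generator acts by $(-1)^w$ in weight $w$. Let $\sigma$ be the sign representation and $\rho=1+\sigma$. We write $\pi_V^{C_2}$ for the $RO(C_2)$--graded homotopy groups of the homotopy fixed points. We need two known results. The first is \cite[Theorem~1.2 and Section~6]{HS}, which builds on work of Hu and Kriz \cite{HK}.

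\begin{thm}[Hahn--Shi]\label{thm:HS}
The restriction $\pi_{i\rho}^{C_2}\E\to\pi_{2i}\E$ is an isomorphism for all $i\in\Z$; write $\bar y$ for the preimage of $y$. The $E_2$--term of the $RO(C_2)$--graded homotopy fixed point spectral sequence of $\E$ is
\[
\pi^{C_2}_{*\rho}\E\otimes\Z[u_{2\sigma}^{\pm1},a_\sigma]/(2a_\sigma),
\]
where $u_{2\sigma}$ has degree $2-2\sigma$ and filtration $0$, and the permanent cycle $a_\sigma$ has degree $-\sigma$ and filtration $1$. The differentials are generated multiplicatively by
\[
d_{2^{i+1}-1}\bigl(u_{2\sigma}^{2^{i-1}}\bigr)=\bar v_i\,a_\sigma^{2^{i+1}-1},\qquad1\leq i\leq n.
\]
\end{thm}

The Tate spectral sequence is obtained by inverting $a_\sigma$. As $\bar v_n$ is a unit, it vanishes after the last differential, so $\E^{tC_2}\simeq *$. Moreover, for a unit $y\in\pi_2\E$, the invertible permanent cycle $\bar y^{2^{n+1}}u_{2\sigma}^{2^n}$ gives an equivariant equivalence $\Sigma^{2^{n+2}}\E\simeq\E$.

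\begin{thm}[Heard--Li--Shi \cite{HLS}]\label{thm:HLS}
There is a $C_2$--equivariant equivalence of $\E$--modules $\I\E\simeq\Sigma^{n+4}\E$.
\end{thm}

Regarding $\E$--linearity, \cite{HLS} identifies $(\I\E)^{hC_2}$ with $\Sigma^{n+4}\E^{hC_2}$ in the Picard group of $\E^{hC_2}$. By Galois descent, this is equivalent to the statement above.

The next lemma supplies the elements to which we apply Lemma~\ref{lem:dual}.

\begin{lem}\label{lem:kernel}
Let $0\leq k\leq n$ and $j\equiv-1\pmod{2^{k+1}}$. The transfer $\pi_{2j}\E\to\pi_{2j}\E^{hC_2}$ vanishes on the degree $2j$ part of the ideal $(v_0,\dots,v_k)$.
\end{lem}

\begin{proof}
The cofiber sequence $C_{2+}\to S^0\to S^\sigma$ gives an exact sequence
\[
\pi^{C_2}_{2j+1-\sigma}\E\xrightarrow{\ \res\ }\pi_{2j}\E\xrightarrow{\ \tr\ }\pi_{2j}^{C_2}\E.
\]
Put $m=(j+1)/2$. Then $2^k$ divides $m$, and $2j+1-\sigma=j\rho+m(2-2\sigma)$. Every element of $\pi_{2*}\E$ lifts to $\pi^{C_2}_{*\rho}\E$. It is therefore enough to show that $\bar v_iu_{2\sigma}^m$ is a permanent cycle for $0\leq i\leq k$.

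For $i=0$, this class is zero in the Tate spectral sequence. For $i\geq1$, the exponent $m$ is divisible by $2^i$, so in the Tate spectral sequence we have
\[
d_{2^{i+1}-1}\bigl(u_{2\sigma}^{m+2^{i-1}}a_\sigma^{1-2^{i+1}}\bigr)=\bar v_iu_{2\sigma}^m.
\]
In both cases the class supports no Tate differential. On the $E_r$--page, the map from the homotopy fixed point spectral sequence to the Tate spectral sequence is injective in filtrations at least $r$. So the class supports no differential in the former either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:two}]
By Theorem~\ref{thm:HLS}, we may identify $\pi_{-d}\I\E$ with $\pi_{-d-n-4}\E$, compatibly with restriction, transfer and the $\E_*$--module structure.

For (1), write $-d-n-4=2j$. The hypothesis says that $j\equiv-1\pmod{2^{k+1}}$. By Lemmas~\ref{lem:dual} and~\ref{lem:kernel},
\[
\langle v_ix,y\rangle=\langle x,v_iy\rangle=0
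\]
for $0\leq i\leq k$ and all $y$ of the appropriate degree. Thus $v_ix=0$ in $Q_*$. To obtain the same relations in $M^n$, we use induction on $i$. If $v_0,\dots,v_{i-1}$ annihilate $x$ in $M^n$, then $v_ix$ is primitive, so it is zero by \eqref{eqn:cor}. When $k=n$ we get $x=0$, because $v_n$ acts invertibly.

For (2), the integer $-d-n-4$ is divisible by $2^{n+2}$. By periodicity and the first assertion of Theorem~\ref{thm:HS}, the restriction $\pi_{-d}(\I\E)^{hC_2}\to\pi_{-d}\I\E$ is an isomorphism. By Lemma~\ref{lem:dual}, so is
\[
\tr\colon\pi_d\mono\E\to\pi_d(\mono\E)^{hC_2}.
\]
This map is $\G$--equivariant, since $C_2$ is central. Now $x=\res(X)$ for a $\G$--invariant class $X$, so $x'=\tr^{-1}(X)$ is $\G$--invariant. By \eqref{eqn:cor}, it lies in $\Ext^{0,d+n}(M^n)$. Its weight $(d+n)/2$ is even, and therefore $x=\res\tr(x')=2x'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
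The first claim follows from Lemma~\ref{lem:gbt} and Theorem~\ref{main:two}(1). For the second, \eqref{eqn:weight} gives $w(t)=(t-1)(2^n-1)+n$. The stem $2w(t)-n$ is congruent to $-n-2$ modulo $2^{n+2}$ exactly when $w(t)\equiv-1\pmod{2^{n+1}}$. Since $(2^n-1)^2\equiv1\pmod{2^{n+1}}$, this means that
\[
t-1\equiv-(n+1)(2^n-1)\pmod{2^{n+1}},
\]
which is the stated congruence. As $x_t\neq0$, it is not spherical.
\end{proof}

\section{Computation of the differentials at height $p-1$}\label{sec:odd}

From now on, $p$ is odd and $n=p-1$. Let $F=C_p\rtimes C_{n^2}$ be the maximal finite subgroup of the small stabilizer group considered in \cite{BBS}. Fix a generator $g$ of $C_p$, and put $\Nm=1+g+\dots+g^{p-1}$.

\subsection{Recollections on Tate cohomology and duality}

For the following theorem, see \cite[Section~2]{Nave} and \cite[Section~4.2]{BBS}. The symbol $\doteq$ denotes equality up to a unit of $\F_{p^n}$.

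\begin{thm}[Hopkins--Miller]\label{thm:HM}\leavevmode
\begin{enumerate}
\item There is a unit $z\in\E_{-2}$ with $\Nm(z)=0$.
\item The group $\tH^s(C_p,\E_{2w})$ is $\F_{p^n}$ if $s$ is even and $w\equiv0\pmod p$, or if $s$ is odd and $w\equiv-1\pmod p$. Otherwise it is zero.
\item There is an isomorphism
\[
\tH^*(F,\E_*)\cong\F_{p^n}[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2),
\]
with $|\alpha|=(1,2n)$, $|\beta|=(2,2pn)$ and $|\Delta|=(0,2pn^2)$. The classes $\alpha$ and $\beta$ are the images of $\alpha_1$ and $\beta_1$. The differentials of the Tate spectral sequence are generated multiplicatively by
\[
d_{2n+1}(\Delta)\doteq\alpha\beta^n,\qquad d_{2n^2+1}(\alpha\Delta^n)\doteq\beta^{n^2+1},
\]
and $\Delta^p$ is a permanent cycle.
\end{enumerate}
\end{thm}

We also use the following two facts. The first is \cite[Lemma~3.5]{BBS}. The second is Gross--Hopkins duality \cite{HG}, in the form $\pi_*\I\E\cong\Sigma^{-n}\E_*\langle\det\rangle$ given by Strickland \cite{Str}, combined with the triviality of $\det$ on $C_p$.

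\begin{lem}[Barthel--Beaudry--Stojanoska]\label{lem:vanish}
Let $0\leq k<n$, and let $A$ be an $\E_*\E$--comodule that is $(v_0,\dots,v_{k-1})$--power torsion. Then $\tH^*(C_p,v_k^{-1}A)=0$.
\end{lem}

\begin{thm}[Gross--Hopkins]\label{thm:GH}
There is a $C_p$--equivariant isomorphism of $\E_0$--modules $\Hom(Q_{2w},\Q/\Z)\cong\E_{2(n-w)}$.
\end{thm}

Let $H$ be a discrete group acting on $\E$ through $\G$. The ANSS of the sphere maps to the homotopy fixed point spectral sequence of $\E^{hH}$ (compare \cite{DH}). On $E_2$--terms, this is the case $A=BP_*$ of the natural map
\[
\Ext^*(A)\to H^*(H,\E_*\otimes_{BP_*}A).
\]
The latter commutes with connecting homomorphisms, since $\E_*$ is Landweber exact. Applying Lemma~\ref{lem:vanish} to \eqref{eqn:chrom}, we see that
\begin{equation}\label{eqn:iso}
\partial\colon\tH^s(C_p,Q_*)\xrightarrow{\ \cong\ }\tH^{s+n}(C_p,\E_*).
\end{equation}

\subsection{Detection}

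The fractions $x_{t,j}$ lie in the $p$--torsion subgroup
\[
Q_*[p]\cong\E_*/(p,v_1^\infty,\dots,v_{n-1}^\infty).
\]
By \eqref{eqn:weight} and the equality $n=p-1$, their weights are governed by
\begin{equation}\label{eqn:wodd}
w(t)\equiv-t-2\pmod{p^2}.
\end{equation}

\begin{prop}\label{prop:detect}
If $t\equiv-1$ or $-2\pmod p$ and $j\geq0$, then $x_{t,j}$ is nonzero in $\tH^0(C_p,Q_*[p])$.
\end{prop}

\begin{proof}
Call an integer $i$ \emph{admissible} if $i\equiv0$ or $-1\pmod p$. For every admissible $i$, there is a unit $y_i\in\E_{2i}$ with $\Nm(y_i)\in p\E_{2i}$. Indeed, $D=\prod_{h\in C_p}h(z)$ is an invariant unit of weight $-p$, and we take $y_i$ of the form $D^m$ or $zD^m$. By \eqref{eqn:wodd}, $w=w(t)$ is admissible, and so is $n-w$.

Suppose first that $j=0$. The element $x_t$ is nonzero and annihilated by $\m$. By Theorem~\ref{thm:GH}, pairing with $x_t$ is a nonzero character of $\E_{2(n-w)}/\m\E_{2(n-w)}$. Hence $\langle x_t,cy_{n-w}\rangle\neq0$ for some $c\in\W$. If we had $x_t=\Nm(x')$ with $px'=0$, then
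\[
\langle x_t,cy_{n-w}\rangle=\langle x',c\Nm(y_{n-w})\rangle=0.
\]
This contradiction proves the claim for $j=0$.

For $j>0$, we use the Frobenius $\varphi$ of the ring $\E_*/p$. It induces additive equivariant self-maps of the short exact sequences
\[
0\to A_k\to v_k^{-1}A_k\to A_{k+1}\to0,\qquad A_k=\E_*/(p,v_1^\infty,\dots,v_{k-1}^\infty),
\]
for $1\leq k<n$. These maps raise numerators and denominators to the $p$th power, so that $x_{t,j}=\varphi^j(x_t)$ in $A_n\cong Q_*[p]$. Lemma~\ref{lem:vanish} and the periodicity of Tate cohomology give isomorphisms
\[
\tH^0(C_p,Q_{2i}[p])\cong\tH^{n-1}(C_p,\E_{2i}/p)\cong\tH^{-1}(C_p,\E_{2i}/p)
\]
which commute with $\varphi$. It remains to show that $\varphi$ is injective on the last group when $i$ is admissible.

By Theorem~\ref{thm:HM}(2), this group is one-dimensional over $\F_{p^n}$. It is the kernel of $\Nm$ modulo the image of $g-1$. That image lies in $\m\E_*$, because $C_p$ acts trivially on $\E_*/\m\E_*$. So every unit in the kernel of $\Nm$ gives a nonzero class, and the nonzero classes are represented by the units $cy_i$ with $c\in\W^\times$. Their images $(cy_i)^p$ under $\varphi$ are again units, and so are nonzero in $\tH^{-1}(C_p,\E_{2pi}/p)$.
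\end{proof}

To pass from $Q_*[p]$ to $Q_*$ in weights prime to $p$, we enlarge the group. Let $\Z$ act on $\E$ through the central element $\psi=1+p$ of $\G$, and put
\[
\Gamma=F\times\Z.
\]
On elements of weight $w$, the operator $\psi-1$ is multiplication by $pw$ times a $p$--adic unit. For $H=C_p$ or $F$, let $\tH^*(H\times\Z,A)$ be Farrell--Tate cohomology. This is the cohomology of the fiber of $\psi-1$ acting on the Tate complex of $H$ with coefficients in $A$.

\begin{cor}\label{cor:detect}
Let $t\equiv-1$ or $-2\pmod p$, let $j\geq0$, and put $w=p^jw(t)$. If $p\mid w$, then $\alpha^{(n)}_{t,j}$ has nonzero image in $\tH^n(F,\E_{2w})$. If $p\nmid w$, it has nonzero image in $\tH^n(\Gamma,\E_{2w})$.
\end{cor}

\begin{proof}
It suffices to prove nonvanishing after restriction to $C_p$ and $C_p\times\Z$, respectively. We use the short exact sequence
\[
0\to Q_{2w}[p]\to Q_{2w}\xrightarrow{\ p\ }Q_{2w}\to0.
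\]

If $p\mid w$, then $\tH^{-1}(C_p,Q_{2w})\cong\tH^{n-1}(C_p,\E_{2w})=0$ by \eqref{eqn:iso} and Theorem~\ref{thm:HM}(2). So $\tH^0(C_p,Q_{2w}[p])$ injects into $\tH^0(C_p,Q_{2w})$. The claim follows from Proposition~\ref{prop:detect} and \eqref{eqn:iso}.

If $p\nmid w$, then $\psi-1$ is surjective on $Q_{2w}$ with kernel $Q_{2w}[p]$. The inclusion of this kernel therefore induces an isomorphism
\[
\tH^0(C_p,Q_{2w}[p])\cong\tH^0(C_p\times\Z,Q_{2w}),
\]
which takes the class of an invariant element to the class of the same element. A module with vanishing Tate cohomology for $C_p$ has vanishing Farrell--Tate cohomology for $C_p\times\Z$. So \eqref{eqn:iso} also holds for $C_p\times\Z$, and we conclude by Proposition~\ref{prop:detect}.
\end{proof}

\subsection{The differentials}

For $H=F$ or $\Gamma$, let $\ssE_r(H)$ be the homotopy fixed point spectral sequence of $\E^{hH}$ with the image $\beta$ of the permanent cycle $\beta_1$ inverted. Then $\ssE_2(H)=\tH^*(H,\E_*)$, and $\ssE_r(F)$ is the Tate spectral sequence of Theorem~\ref{thm:HM}. There are maps from the ANSS to $\ssE_r(\Gamma)$ and from there to $\ssE_r(F)$. Let $\zeta\in H^1(\Gamma,\E_0)$ be the class of the projection $\Gamma\to\Z$. It is a permanent cycle, since it comes from the stable cohomotopy of the circle $B\Z$.

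The analogous spectral sequence for all of $\G$ is studied in \cite{BLL}. We need only the following simpler case.

\begin{lem}\label{lem:gamma}
For $2\leq r\leq2n^2+1$, there are isomorphisms
\[
\ssE_r(\Gamma)\cong\ssE_r(F)\oplus\zeta\,\ssE_r(F)
\]
under which $d_r$ preserves the two summands and acts on each, up to sign, as the differential of $\ssE_r(F)$.
\end{lem}

\begin{proof}
The operator $\psi-1$ is zero on $\tH^*(F,\E_*)$, which is killed by $p$. This gives short exact sequences
\[
0\to\tH^{s-1}(F,\E_{2w})\xrightarrow{\ \zeta\ }\tH^s(\Gamma,\E_{2w})\to\tH^s(F,\E_{2w})\to0.
\]
By Theorem~\ref{thm:HM}(2), at most one of the outer terms is nonzero. So the $E_2$--page splits as claimed, with the summands lying in different bidegrees.

Assume that the splitting holds on the $r$th page, where $r\leq2n^2+1$, and let $y$ be a homogeneous class in the first summand. Suppose that $d_r(y)$ is a nonzero class $\zeta y'$ in the second. Then $y$ and $y'$ lie in the same stem, and their filtrations differ by $r-1$. The parity of the stem determines the exponent of $\alpha$. Hence $y'\doteq\beta^i\Delta^ly$ on the $E_2$--page, where
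\[
2i=r-1,\qquad i(pn-1)+lpn^2=0.
\]
As $pn-1$ is prime to $pn^2$, the second equation makes $i$ a multiple of $pn^2$. This contradicts $0<i\leq n^2$.

So $d_r$ preserves the first summand, where it is determined by restriction to $F$. It is determined on the second summand by the Leibniz rule, and the splitting passes to the next page.
\end{proof}

We can now prove the odd-primary theorem.

\begin{proof}[Proof of Theorem~\ref{main:odd}]
We treat (1) and (3) together, taking $j=0$ in (1). In both cases $w=p^jw(t)$ is divisible by $p$. By Corollary~\ref{cor:detect}, the image of $\alpha^{(n)}_{t,j}$ in $\ssE_2(F)$ is a nonzero multiple of $\beta^{n/2}\Delta^l$, where
\[
2w=pn^2(1+2l)\equiv p(1+2l)\pmod{p^2}.
\]
This class supports a nonzero $d_{2p-1}$ unless $p\mid l$, that is, unless $2w\equiv p\pmod{p^2}$. By sparseness, $\alpha^{(n)}_{t,j}$ survives to the $E_{2p-1}$--page of the ANSS. So, outside of the exceptional case, it too supports a nonzero $d_{2p-1}$.

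We determine when $2w\equiv p\pmod{p^2}$. For $j=0$, this says that $w\equiv-\binom p2$, which by \eqref{eqn:wodd} means that $t\equiv\binom p2-2\pmod{p^2}$. For $j=1$, it says that $2w(t)\equiv1\pmod p$. Since $w(t)\equiv0$ or $-1\pmod p$, this happens only if $p=3$ and $t\equiv-1\pmod3$. For $j\geq2$, it never happens. This proves (1) and (3).

In case (2), \eqref{eqn:wodd} gives $w=w(t)\equiv-\binom{p-1}2\pmod{p^2}$, so that
\begin{equation}\label{eqn:last}
2w\equiv3p-2\pmod{p^2}.
\end{equation}
In particular, $w\equiv-1\pmod p$. Since $n$ is even, Corollary~\ref{cor:detect} and Lemma~\ref{lem:gamma} show that the image of $\alpha^{(n)}_t$ in $\ssE_2(\Gamma)$ is a nonzero multiple of $\zeta\alpha\beta^{n/2-1}\Delta^l$. Here
\[
2w=2n+pn(n-2)+2pn^2l\equiv5p-2+2pl\pmod{p^2}.
\]
Comparing with \eqref{eqn:last}, we get $l\equiv-1\equiv n\pmod p$. By Theorem~\ref{thm:HM}(3) and Lemma~\ref{lem:gamma}, this class survives to $\ssE_{2n^2+1}(\Gamma)$, where
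\[
d_{2n^2+1}\bigl(\zeta\alpha\beta^{n/2-1}\Delta^l\bigr)\doteq\zeta\beta^{n^2+n/2}\Delta^{l-n}\neq0.
\]
It follows that $\alpha^{(n)}_t$ supports a nonzero differential of length at most $2n^2+1$.
\end{proof}

\begin{rem}
The stem in case (2) is congruent to $-n^2$ modulo $2p^2$. Up to periodicity, the cofactor $\alpha\beta^{n/2-1}\Delta^l$ of $\zeta$ restricts to the class in $H^{n-1}(C_p,\E_*)$ whose Pontryagin dual determines the shift $\I\E^{hC_p}\simeq\Sigma^{n^2}\E^{hC_p}$ in \cite[Section~4.3]{BBS}. So the differential that fixes the Gross--Hopkins shift is also the one that obstructs these Greek letter elements.
\end{rem}

\end{document}
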